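# Invariant measures of Markov chains with a prescribed transition graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredes and Marckert proved that an irreducible almost upper triangular transition matrix on ℕ has a unique invariant measure, given by a determinant. We determine all zero patterns, on any countable state space, that force existence and uniqueness, and we extend the formula to all of them. We also show that every spanning tree of the transition graph can be realized by a transient chain whose extreme invariant measures correspond to the infinite branches of the tree, provided the graph carries a transient chain at all. This gives the largest possible number of extreme invariant measures for every zero pattern, and all the possible numbers for every almost lower triangular pattern.

## 1. Introduction

Let $D$ be a strongly connected digraph on a countably infinite set $V$, with loops allowed and a fixed root $o$. A *chain on $D$* is a stochastic matrix $P$ with $P(x,y)>0$ exactly when $x\to y$ is an edge. An *invariant measure* is a nonzero $\mu:V\to[0,\infty)$ with $\mu P=\mu$. Uniqueness always means uniqueness up to a scalar.

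Let $\mathcal I(P)$ be the set of invariant measures with $\mu(o)=1$, and let $N(P)$ be the number of its extreme points.

### Previous results

A recurrent chain has a unique invariant measure, while a transient chain may have none or several (Derman [2, 3]). Harris [8] and Veech [12] characterized existence for a given transient matrix by a limit condition on taboo Green functions. In terms of $D$ alone, Harris showed that a simple path from infinity is necessary and that finite in-degrees are sufficient.

The main theorem of Fredes and Marckert [4] concerns irreducible *almost upper triangular* matrices, those with $U_{i,j}=0$ for $j<i-1$. Such a matrix has a unique invariant measure, namely
$$\pi_a=\pi_0\,\frac{\det(I-U_{[0,a-1]})}{\prod_{j=1}^a U_{j,j-1}}.\tag{1}$$
For *almost lower triangular* matrices, where $L_{i,j}=0$ for $j>i+1$, they give examples with no, one, or several invariant measures. Their sequel [5] notes that every dimension occurs in this class. It also extends existence and (1) to almost upper-directed chains on locally finite trees, where uniqueness can fail.

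Hansen, Wiuf and Xu [7, 15] express stationary and quasi-stationary measures of bounded-jump chains on ℕ through finitely many generating terms. Thomsen [11] uses ends of digraphs to decompose positive eigenvectors, describes them for a class of digraphs extending trees, and constructs digraphs with large cones of eigenvectors.

Here we fix an arbitrary $D$ and ask what it forces and what it allows.

### Definitions

Paths are directed and self-avoiding; walks may repeat vertices. A *ray* is an infinite path $r_0\to r_1\to\cdots$. An *antiray* is an infinite path $\cdots\to s_1\to s_0$. It *ends* at $s_0$, and its *tails* are the antirays $(s_n)_{n\ge m}$.

Two antirays are *almost disjoint* if they share finitely many vertices. Put
$$\kappa(D)=\sup\{|\mathcal R|:\mathcal R\text{ is a family of pairwise almost disjoint antirays}\}.$$
When finite, this is the maximal number of disjoint antirays.

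For an antiray $S$ and a finite $F\subset V$, let $S^F$ be the set of vertices reachable in $D-F$ from a tail of $S$ avoiding $F$. The choice of tail does not matter. A vertex $u$ *dominates* $S$ if $u\in S^F$ for every finite $F\not\ni u$. We call $S$ *free* if no vertex dominates it. If all in-degrees are finite, every antiray is free.

Write $S\succeq R$ if $S^F$ contains a tail of $R$ for every finite $F$, or equivalently if $R^F\subset S^F$ for every finite $F$. This is Zuther's preorder [16]. Antirays that meet infinitely often are equivalent under it. If $S$ is free and $S\succeq R$, then $R$ is free.

A *terminal end* is an equivalence class of free antirays $S$ for which $S\succeq R$ implies $R\succeq S$. Let $\lambda(D)$ be the number of terminal ends.

A *tree* is a subtree of $D$ containing $o$, with all edges directed towards $o$. We write $p(x)$ for the parent of $x\ne o$. A *branch* of a tree $T$ is an antiray in $T$ ending at $o$, and $\partial T\subset V^{\mathbb N}$ is the set of branches.

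### New results

**Theorem 1.** *The following are equivalent.*

1. *Every chain on $D$ has a unique invariant measure.*
2. *Either $D$ has no ray, or $D$ has a free antiray and no two disjoint antirays.*

*Suppose $D$ has a free antiray and no two disjoint antirays. Then for every finite $Y\subset V$ there is a vertex $c\notin Y$ lying on every antiray that ends in $Y$. For such a $c$, let $B$ be the set of vertices from which $Y$ is reachable in $D-c$. The invariant measure of any chain $P$ on $D$ satisfies*
$$\frac{\mu(y)}{\mu(c)}=\lim_{A\uparrow B}\ \frac{\sum_\gamma P(\gamma)\det(I-P_{A\setminus\gamma})}{\det(I-P_A)}\qquad(y\in Y).\tag{2}$$
*Here $A$ is finite, $P_A$ is the restriction of $P$ to $A$, $\gamma$ runs over the paths from $c$ to $y$ in $A\cup\{c\}$, and $P(\gamma)$ is the product of the transition probabilities along $\gamma$. If all in-degrees are finite, then $B$ is finite and one takes $A=B$.*

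For an almost upper triangular matrix, an antiray ending at $s_0$ contains every integer above $s_0$. Take $Y=\{0\}$ and $c=a$. Then $B=[0,a-1]$, the only path is $a\to a-1\to\cdots\to0$, and (2) becomes (1). Thus Theorem 1 contains the theorem of [4], and its hypothesis on the zero pattern cannot be weakened.

If $D$ has no ray, every chain on $D$ is recurrent, because erasing the loops of a transient trajectory produces a ray. The next theorem covers all other digraphs.

**Theorem 2.** *Suppose $D$ has a ray.*

**(a)** *Every transient chain on $D$ satisfies $\lambda(D)\le N(P)\le\kappa(D)$.*

**(b)** *For every spanning tree $T$ there is a transient chain on $D$ whose cone of invariant measures is linearly isomorphic to the cone of finite Borel measures on $\partial T$. In particular, $N(P)=|\partial T|$.*

**(c)** *Let $\lambda(D)\le k\le\kappa(D)$. There is a spanning tree with exactly $k$ branches, and hence a transient chain on $D$ with $N(P)=k$, in each of these cases:*

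1. *$k=\kappa(D)$;*
2. *$\kappa(D)\le\aleph_0$;*
3. *all in-degrees are finite and $k$ is finite;*
4. *$D$ is the graph of an almost lower triangular matrix and $k\le\aleph_0$.*

The upper bound is therefore attained on every such digraph. When $\kappa(D)\le\aleph_0$, the values of $N(P)$ for transient chains are exactly the numbers of branches of spanning trees.

**Corollary 3.** *Let $D$ be the graph of an irreducible almost lower triangular matrix. Then $\lambda(D)=1$ if every column has finitely many nonzero entries, and $\lambda(D)=0$ otherwise. The values of $N(P)$ for transient chains on $D$ are exactly the $k\in\{0,1,2,\dots,\aleph_0,2^{\aleph_0}\}$ with $\lambda(D)\le k\le\kappa(D)$.*

**Corollary 4.** *Suppose $D$ has a ray, and either $\kappa(D)\le\aleph_0$ or every edge of $D$ has its reverse in $D$. Then every chain on $D$ has an invariant measure if and only if $D$ has a free antiray.*

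Part (a) is an application of classical Martin boundary theory, and the use of ends for this purpose is familiar (see [11, 14]). The main contribution is the converse direction, (b) and (c), on an arbitrary prescribed graph, together with the resulting characterizations.

Section 6 shows that some restriction in (c) is necessary. We do not determine the minimum of $N(P)$ for every digraph with uncountable $\kappa(D)$.

## 2. The two bounds

Let $P$ be a transient chain on $D$. Put
$$G=\sum_{n\ge0}P^n,\qquad K_x=\frac{G(x,\cdot)}{G(x,o)},\qquad \mathcal E=\{\mu\ge0:\mu P\le\mu,\ \mu(o)=1\}.$$
By irreducibility and Fatou's lemma, $\mathcal E$ is a compact convex set under pointwise convergence, and its elements are strictly positive. It contains every $K_x$.

For $\mu\in\mathcal E$, the *$\mu$-reversed chain* has the substochastic matrix
$$\hat P_\mu(y,x)=\mu(x)P(x,y)/\mu(y).$$
If $\mu$ is invariant, this matrix is stochastic and transient.

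We use the following standard facts (Hunt [9]; see [10, Ch. 10] or [14, Chs. 6–7]). They are the usual statements on superharmonic functions, applied to the reversal of $P$ with respect to $K_o$.

- **(M1)** The extreme points of $\mathcal I(P)$ form a Borel subset of $\mathcal E$. Every element of $\mathcal I(P)$ is the barycentre of a unique probability measure on them.
- **(M2)** If $\mu$ is extreme in $\mathcal I(P)$ and $(X_n)$ is the $\mu$-reversed chain, then $K_{X_n}\to\mu$ almost surely.
- **(M3)** Every $\mu\in\mathcal E$ equals $(\mu-\mu P)G+\nu$, where $\nu$ is invariant or zero.

By (M1), $N(P)=0$ means that there is no invariant measure, and $N(P)=1$ means that there is a unique one. Also, $N(P)$ is countable or equal to $2^{\aleph_0}$.

Let $F$ be finite, $f\in F$ and $y\notin F$. Write $L_F(f,y)$ for the total weight of the walks from $f$ to $y$ that avoid $F$ after their first vertex. Reversing these walks gives
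$$\frac1{\mu(y)}\sum_{f\in F}\mu(f)L_F(f,y)=\Pr(\text{the $\mu$-reversed chain from $y$ hits }F)\le1.\tag{3}$$
This identity also holds for the invariant measure of a recurrent chain.

For an antiray $S$, let $\Phi(S)$ be the set of $\mu\in\mathcal E$ for which (3) equals $1$ for every finite $F$ and every $y\notin F\cup S^F$. Clearly $S\succeq R$ implies $\Phi(R)\subset\Phi(S)$.

**Lemma 5.** *The set $\Phi(S)$ is a nonempty closed face of $\mathcal E$, and it contains every limit point of $(K_{s_n})$. If $\mu\in\Phi(S)$ and $u$ does not dominate $S$, then $\mu P(u)=\mu(u)$.*

*Proof.* The set is defined by equality in linear inequalities that hold on $\mathcal E$, each involving finitely many coordinates. So it is a closed face.

Let $y\notin F\cup S^F$. For large $n$, every walk from $s_n$ to $y$ meets $F$. Decomposing at the last visit to $F$ gives
$$K_{s_n}(y)=\sum_{f\in F}K_{s_n}(f)L_F(f,y).$$
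This identity passes to limit points, which exist by compactness.

If $u$ does not dominate $S$, choose $F$ with $u\notin F\cup S^F$. The $\mu$-reversed chain from $u$ hits $F$ almost surely, so it survives its first step. This says that $\mu P(u)/\mu(u)=1$. ∎

**Lemma 6.** *For each extreme $\mu\in\mathcal I(P)$ there is an antiray $R_\mu=(r_n)$ such that $K_{r_n}\to\mu$, and $S\succeq R_\mu$ whenever $\mu\in\Phi(S)$.*

*Proof.* For finite $F$, let $Z_F\supset F$ be the set of states from which the $\mu$-reversed chain hits $F$ almost surely. Almost surely, each visit to $Z_F$ is followed, then or later, by a visit to $F$. By transience, $Z_F$ is visited only finitely often.

There are countably many sets $F$. We can therefore fix a trajectory $(X_n)$ that visits each $Z_F$ finitely often and satisfies $K_{X_n}\to\mu$. Put $r_0=X_0$, and let $r_{n+1}$ be the state following the last visit to $r_n$.

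This defines an antiray that is a subsequence of the trajectory, so $K_{r_n}\to\mu$. If $\mu\in\Phi(S)$, then $V\setminus S^F\subset Z_F$ for every $F$. Hence $S^F$ contains a tail of $R_\mu$. ∎

**Proof of Theorem 2(a).** If $R_\mu$ and $R_\nu$ meet infinitely often, their kernels have the same limit, so $\mu=\nu$. Thus $N(P)\le\kappa(D)$.

Let $\mathcal C$ be a nonempty family of free antirays, any two of which are comparable under $\succeq$. By Lemma 5 and compactness, $\bigcap_{S\in\mathcal C}\Phi(S)$ is a nonempty compact face of $\mathcal E$ contained in $\mathcal I(P)$. By the Krein–Milman theorem it has an extreme point $\mu$, which is then extreme in $\mathcal I(P)$. Lemma 6 gives
$$S\succeq R_\mu\quad\text{for all }S\in\mathcal C.\tag{4}$$
Taking $\mathcal C$ to be a single member of a terminal end shows that this end contains some $R_\mu$. Distinct terminal ends are disjoint classes, so $\lambda(D)\le N(P)$. ∎

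Property (4) and Zorn's lemma also give the following.

**Lemma 7.** *If $D$ carries a transient chain, then every free antiray $S$ satisfies $S\succeq R$ for some $R$ in a terminal end.*

## 3. Realizing a spanning tree

We prove Theorem 2(b). Fix a spanning tree $T$, and let $[x]$ be the vertex set of the tree path from $x$ to $o$. For a chain $P$ on $D$, put
$$t(x)=\prod_{z\in[x]\setminus\{o\}}P(z,p(z))\in(0,1].$$

**Step 1.** We construct a chain on $D$ such that
$$\sum_{(x\to y)\notin T}P(x,y)\frac{t(y)}{t(x)}\le\frac34.\tag{5}$$

By strong connectivity there is a ray $R$ starting at $o$. Put $x_0=o$. Given $x_i$, let $y_i$ be its successor on $R$, and let $x_{i+1}$ be the last vertex of $R$ that lies in $[y_i]$.

The $x_i$ advance strictly along $R$. No vertex of $R$ after $x_i$ lies in $[x_i]$, because $[x_0]=\{o\}$ and $[x_i]\subset[y_{i-1}]$ for $i\ge1$. Hence
$$y_i\notin[x_i],\qquad x_j\notin[x_i]\ \ (j>i),\qquad x_{i+1}\in[y_i].$$

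Define
$$\tau(x)=\prod_{j\ge1:\ x_j\in[x]}\varepsilon_j,\qquad \varepsilon_{i+1}=2^{-i-4}\tau(x_i)\quad(i\ge0).$$
This is a valid recursion, since $\tau(x_i)$ involves only $\varepsilon_1,\dots,\varepsilon_i$. Choose numbers $\delta_x>0$ with $\sum_x\delta_x/\tau(x)\le1/8$.

Let $P_0$ be the stochastic matrix with

- $P_0(o,y_0)=1$;
- $P_0(x_i,p(x_i))=\varepsilon_i$ and $P_0(x_i,y_i)=1-\varepsilon_i$ for $i\ge1$;
- $P_0(x,p(x))=1$ for all other $x$.

Take any chain $P_1$ on $D$ and set
$$P(x,\cdot)=(1-\delta_x)P_0(x,\cdot)+\delta_xP_1(x,\cdot).$$
This is a chain on $D$. Since $\sum_x\delta_x\le1/8$, we have $t(x)\ge\tau(x)/2$. Since $\delta_{x_{i+1}}\le\tau(x_{i+1})\le\varepsilon_{i+1}$, we also have
$$t(y_i)\le P(x_{i+1},p(x_{i+1}))\le2\varepsilon_{i+1}.$$
The left side of (5) is therefore at most
$$\sum_{i\ge0}\frac{t(y_i)}{t(x_i)}+\sum_x\frac{\delta_x}{t(x)}\le4\sum_{i\ge0}2^{-i-4}+\frac14=\frac34.$$

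**Step 2.** We show that $P$ is transient.

Put $Q(x,y)=P(x,y)t(y)/t(x)$. Then $Q=A+E$, where $A$ is the adjacency matrix of $T$ and $E\ge0$ has entries summing to at most $3/4$. Let $H=\sum_{n\ge0}A^n$, so that $H(x,y)=\mathbf 1_{y\in[x]}$. For bounded row vectors $m$,
$$\|mEH\|_\infty\le\|mE\|_1\le\tfrac34\|m\|_\infty.\tag{6}$$
Since $\sum_nQ^n=H\sum_n(EH)^n$, we obtain $\sum_nP^n(o,o)=\sum_nQ^n(o,o)\le4$.

**Step 3.** We identify the invariant measures.

The equation $\mu P=\mu$ is equivalent to $mQ=m$, where $m(x)=\mu(x)t(x)$. A nonnegative solution satisfies $m(x)\le m(p(x))$, so it is bounded by $m(o)$. Iterating $m=mA+mE$ gives
$$m=mA^n+mE(I+A+\dots+A^{n-1}).$$
Thus $mA^n$ decreases to $f=m(I-EH)\ge0$, and $fA=f$ by dominated convergence.

Conversely, let $f\ge0$ satisfy $fA=f$. It is bounded by $f(o)$, so $m=f\sum_n(EH)^n$ is bounded and nonnegative by (6). It satisfies $m=f+mEH$, and hence
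$$mQ=f+mE(HA+I)=f+mEH=m.$$
By (6), these two linear maps are mutually inverse.

Finally, $fA=f$ says that $f(y)=\sum_{x:\,p(x)=y}f(x)$ for every $y$. By Kolmogorov's extension theorem, the nonnegative solutions correspond to the finite Borel measures on $\partial T$, with $f(x)$ the mass of the branches through $x$. The extreme rays of this cone are spanned by the point masses. ∎

## 4. Spanning trees with a prescribed number of branches

Throughout this section $D$ has a ray, so Lemma 7 applies by Theorem 2(b).

To *attach* a path ending in a tree means to add the part of it up to its first vertex in the tree. Repeated attachment extends any tree to a spanning tree. We use three further observations.

**(T1)** Distinct branches of a tree are almost disjoint. So a tree has at most $\kappa(D)$ branches.

**(T2)** If $T\subset T'$ are trees, a branch of $T'$ with infinitely many vertices in $T$ is a branch of $T$. Indeed, $T$ is closed under taking parents.

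**(T3)** For any countable almost disjoint family of antirays, some tree contains a tail of each member. If the family has finite size $k$, the tree can be chosen with exactly $k$ branches.

To prove (T3), start from $\{o\}$ and treat the antirays in turn. The next one has a tail disjoint from the current tree. Take a shortest path from that tail to the tree. Add this path, together with the subtail ending at its first vertex.

### 4.1. The maximum

We use Zuther's theorem that a digraph with $n$ disjoint rays for every finite $n$ has infinitely many disjoint rays (see [6, §3]). Reversing the edges gives the same statement for antirays.

Thus, if $\kappa(D)\le\aleph_0$, the supremum defining it is attained. Case 1 of Theorem 2(c) then follows from (T3) and (T1). The uncountable case needs a lemma.

**Lemma 8.** *If $\kappa(D)$ is uncountable, then $D$ contains a subdivision of the infinite binary tree, directed towards its root.*

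*Proof.* Reverse all edges, and let $\mathcal R$ be an uncountable almost disjoint family of rays. Let $V_n$ consist of the first $n$ vertices in an enumeration of $V$. The *$n$-type* of a ray $R=(r_j)$ is the pair $((r_0,\dots,r_n),R\cap V_n)$.

There are countably many types. Delete every member of $\mathcal R$ having some type shared by only countably many members. This removes countably many rays, and each type of a remaining member is shared by uncountably many remaining members. Call a ray *good* if it has a common tail with a remaining member. We claim:

> (∗) Given good rays $R_1,\dots,R_k$ and a finite set $F$, some good ray starts on $R_1$, avoids $F$, and is almost disjoint from $R_1,\dots,R_k$.

Let $R=(r_j)$ be the remaining member sharing a tail with $R_1$. Choose $n$ such that $F\subset V_n$, $r_n\in R_1$ and $R\cap F\subset\{r_0,\dots,r_{n-1}\}$. Take a remaining member of the same $n$-type that shares a tail with none of the $R_i$. Its tail from $r_n$ proves (∗).

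Now suppose we have a finite out-directed tree $B$, and disjoint good rays $R_1,\dots,R_k$ that start at its $k$ leaves and otherwise avoid $B$. We show how to split the first leaf while keeping this structure.

A *link* from $i$ to $j\neq i$ is a path from $R_i$ to $R_j$ whose interior avoids all the $R_l$. A link from $i$ to $\infty$ is a good ray that starts on $R_i$ and otherwise avoids all the $R_l$. For $j\in\{1,\dots,k,\infty\}$, write $i\Rightarrow j$ if every finite set is avoided by some link from $i$ to $j$.

There are finitely many pairs $(i,j)$. So we can choose a finite $F\supset V(B)$ such that $i\Rightarrow j$ holds whenever some link from $i$ to $j$ avoids $F$. Following the ray given by (∗) produces a sequence
$$1=i_1\Rightarrow i_2\Rightarrow\dots\Rightarrow i_m\Rightarrow\infty.$$
Take a shortest such sequence. Its indices are distinct.

Choose a link $\Pi_m$ from $i_m$ to $\infty$ avoiding $F$. Then, for $l=m-1,\dots,1$, choose a link $\Pi_l$ from $i_l$ to $i_{l+1}$ avoiding $F$, the finite links already chosen, and the initial segment of $R_{i_{l+1}}$ up to and including the start of $\Pi_{l+1}$.

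No $\Pi_l$ with $l<m$ meets $\Pi_m$. A common vertex would lie off the rays $R_j$, and would give a link from $i_l$ to $\infty$ avoiding $F$, contrary to the minimality of $m$.

For $l<m$, prolong $\Pi_l$ along $R_{i_{l+1}}$. This makes $\Pi_1,\dots,\Pi_m$ disjoint good rays. For $2\le l\le m$, replace $R_{i_l}$ by its initial segment up to the start of $\Pi_l$, followed by $\Pi_l$. We again have disjoint good rays from the leaves, and now the good ray $\Pi_1$ branches off $R_1$ and otherwise avoids them all.

Extend $B$ along $R_1$ to this branching point, and then one step along each of the two rays. This splits the first leaf. Starting with a single vertex and splitting the leaves in order of creation yields the required subdivision. ∎

Take a shortest path from this subdivision to $o$, and keep the part of the subdivision that descends from the first vertex of the path. We obtain a tree with $2^{\aleph_0}$ branches. There are at most $2^{\aleph_0}$ antirays, so $\kappa(D)=2^{\aleph_0}$. Extending the tree to a spanning tree completes case 1.

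Note that this tree also has a subtree with exactly $\aleph_0$ branches, corresponding to the binary words $0^n1^m$.

### 4.2. Countable $\kappa(D)$

Let $k$ be finite with $\lambda(D)\le k\le\kappa(D)$. Take $k$ almost disjoint antirays, and add one representative of each terminal end not yet represented. The family stays almost disjoint, because inequivalent antirays are almost disjoint. Keep one member from each terminal end and $k-\lambda(D)$ other members.

By (T3) and Lemma 7, there is a tree $T_0$ with exactly $k$ branches such that
$$S\text{ free}\quad\Longrightarrow\quad S^F\cap V(T_0)\ne\emptyset\ \text{ for every finite }F.\tag{7}$$
This construction does not use countability of $\kappa(D)$.

**Lemma 9.** *For every tree $T\supset T_0$ and every antiray $S$, there is a tree $T'\supset T$ containing all vertices of $S$, with $\partial T'=\partial T$.*

*Proof.* By attaching finite paths, assume that $W=V(T)$ contains $s_0$ and, if $S$ is not free, a vertex dominating $S$. Then $S^F$ meets $W$ for every finite $F\subset V\setminus W$, by domination or by (7).

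If $S\cap W$ is finite, we can therefore choose successively paths $\Pi_1,\Pi_2,\dots$ from $S\setminus W$ to $W$ that are pairwise disjoint outside $W$. Shorten each so that it meets $S\setminus W$ only in its first vertex and $W$ only in its last. Attach all these paths. If $S\cap W$ is infinite, attach nothing.

In both cases the tree now contains $s_0$ and infinitely many other vertices of $S$. Give each remaining $s_n$ the parent $s_{n-1}$.

The descendants of a vertex outside $W$ lie in at most one $\Pi_j$ and one finite segment of $S$. So no branch contains a vertex outside $W$. ∎

**Proof of case 2.** By case 1 we may assume that $k$ is finite. Let $S_1,S_2,\dots$ be a maximal almost disjoint family of antirays. It is countable, and may be finite or empty.

Lemma 9 gives trees $T_0\subset T_1\subset\cdots$ with the same branches, such that $T_n$ contains the $n$-th vertex of $V$ and the vertices of $S_n$, if $S_n$ exists. Their union is a spanning tree.

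By maximality, each of its branches meets some $S_n$ infinitely often. By (T2), it is a branch of $T_n$, and hence of $T_0$. ∎

### 4.3. Finite in-degrees and almost lower triangular patterns

**Lemma 10.** *Let $T$ be a tree with vertex set $W$. Suppose that, for every finite $F\subset V\setminus W$, all but finitely many vertices have a path to $W$ in $D-F$. Then $T$ extends to a spanning tree with the same branches.*

*Proof.* We may assume that $V\setminus W=\{v_1,v_2,\dots\}$ is infinite. For $x\notin W$, choose a path $\Pi_x$ from $x$ to $W$, stopped on reaching $W$, that avoids $\{v_1,\dots,v_n\}$ with $n\ge0$ as large as possible. By hypothesis, each $v_j$ lies on only finitely many of these paths.

Put $A_0=\emptyset$. Let $A_{n+1}$ be the union of $A_n$, $\{v_{n+1}\}$, and all sets $\Pi_x\setminus W$ that meet $A_n$. The layers $\Lambda_n=A_n\setminus A_{n-1}$ are finite and partition $V\setminus W$. Each $\Pi_x\setminus W$ lies within two consecutive layers.

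First attach the paths $\Pi_x$ with $x\in\Lambda_3\cup\Lambda_6\cup\cdots$, one at a time, to get a tree $T'$. Paths starting in different layers of this list are disjoint outside $W$. So each new vertex has finitely many descendants, and $\partial T'=\partial T$.

Now attach the remaining paths to get a spanning tree. Suppose it has a branch not contained in $W$. A tail of this branch lies outside $W$ and changes layer by at most one at each step. It therefore meets every sufficiently high layer, and so has infinitely many vertices in $T'$. By (T2) it belongs to $\partial T'=\partial T$, a contradiction. ∎

**Proof of case 3.** We check the hypothesis of Lemma 10 for $T_0$, with $W=V(T_0)$. Let $F\subset V\setminus W$ be finite, and let $Z$ be the set of vertices outside $F$ with no path to $W$ in $D-F$.

Fix any spanning tree. Its path from $z\in Z$ to $o$ stays in $Z$ until it meets $F$. If $Z$ were infinite, König's lemma would give an antiray $S$ inside $Z$, since in-degrees are finite. Then $S$ is free and $S^F\subset Z$, contradicting (7). ∎

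**Proof of case 4 and Corollary 3.** Irreducibility forces all the edges $n\to n+1$. So $D$ has a ray, and each set $S^F$ contains all large integers. In particular, all antirays are equivalent.

If some vertex $u$ has infinite in-degree, it dominates every antiray, and $\lambda(D)=0$. Otherwise every antiray is free, and one exists by König's lemma, so $\lambda(D)=1$.

Let $k\le\aleph_0$ satisfy $\lambda(D)\le k\le\kappa(D)$. If $k\ge1$, then (T3) or Section 4.1 gives a tree with exactly $k$ branches. Its vertex set $W$ is infinite, so every $x>\max F$ reaches $W$ in $D-F$ by upward steps.

If $k=0$, take a finite tree containing a vertex $u$ of infinite in-degree. For $F\not\ni u$, every $x>\max F$ reaches $u$ in $D-F$ by moving up to an in-neighbour of $u$.

Lemma 10 applies in both cases. This completes the proof of Theorem 2. Corollary 3 follows from (a), (M1), and cases 1 and 4 of (c). ∎

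**Proof of Corollary 4.** If there is a free antiray, Lemma 5 gives an invariant measure for every transient chain. Recurrent chains always have one.

If there is no free antiray, then $\lambda(D)=0$. When $\kappa(D)\le\aleph_0$, apply Theorem 2(c) with $k=0$. In the symmetric case, use the theorem of Polat and Širáň that a countable connected graph in which every ray is dominated has a rayless spanning tree (see [1]), and apply Theorem 2(b). ∎

## 5. Proof of Theorem 1

**The equivalence.** If $D$ has no ray, all chains on $D$ are recurrent and both statements hold. So suppose $D$ has a ray.

Statement 2 gives $\kappa(D)=1$ and, by Lemma 7, $\lambda(D)\ge1$. Statement 1 then follows from Theorem 2(a).

Conversely, statement 1 and case 1 of Theorem 2(c) give $\kappa(D)=1$. Case 2 then gives $\lambda(D)=1$, so there is a free antiray.

**Existence of $c$.** Assume that $R=(r_n)$ is a free antiray and that no two antirays are disjoint. Then every antiray meets $R$ infinitely often. A *bridge* is a path of positive length that starts on $R$ and has no interior vertex on $R$.

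*Claim 1. For each vertex $y$, only finitely many $r_j$ start a bridge to $y$.*

This is the usual star–comb argument. If the claim fails, successive attachment of bridges gives a tree directed towards $y$, with infinitely many leaves on $R$ and all other non-root vertices off $R$. A vertex of infinite in-degree in this tree would dominate $R$. If there is no such vertex, König's lemma gives an antiray disjoint from $R$. Both are impossible.

For $n\ge1$, let $J(n)$ be the largest $j$ such that a bridge goes from $r_j$ to some $r_i$ with $i<n$. It is finite by Claim 1, and $J(n)\ge n$.

*Claim 2. $J(n)=n$ for infinitely many $n$.*

Suppose instead that $J(n)>n$ for all $n\ge n_1$. Put $n_{k+1}=J(n_k)$, and choose a bridge $\Pi_k$ from $r_{n_{k+1}}$ to some $r_{i_k}$ with $i_k<n_k$.

The maximality of $J(n_k)$ gives $i_{k+1}\ge n_k$. It also shows that the interiors of these bridges are disjoint: an intersection of $\Pi_l$ and $\Pi_k$ off $R$, with $l>k$, would give a bridge from $r_{n_{l+1}}$ to $r_{i_k}$.

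Join the end of $\Pi_{k+2}$ to the start of $\Pi_k$ along $R$. This uses only indices in $[n_{k+1},n_{k+2})$, and these intervals are disjoint. The odd and the even values of $k$ thus give two disjoint antirays, a contradiction.

Given $Y$, choose $n$ with $J(n)=n$, larger than the index of every vertex of $R$ that lies in $Y$ or starts a bridge to $Y$. Put $c=r_n$.

An antiray ending in $Y$ contains some $r_j$ with $j>n$. Follow it forwards from there. Its last vertex on $R$ has index below $n$. Its first visit to an index below $n$ is the end of a bridge starting at an index at least $n$, and this index is at most $J(n)=n$. So the antiray contains $c$.

**The formula.** Let $c\notin Y$ lie on every antiray ending in $Y$, and let $y\in Y$. The $\mu$-reversed chain from $y$ hits $c$ almost surely. This is clear if it is recurrent. If it is transient, its loop-erasure is an antiray ending at $y$.

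By (3), $\mu(y)/\mu(c)=L_{\{c\}}(c,y)$. The walks counted here stay in $B$ after their first vertex. For finite $A$, the matrix $P_A$ has spectral radius below $1$, by irreducibility. Monotone convergence gives
$$\frac{\mu(y)}{\mu(c)}=\lim_{A\uparrow B}\sum_{x\in A}P(c,x)\,(I-P_A)^{-1}(x,y).$$
The standard path form of Cramer's rule (see [13]) states that
$$(I-P_A)^{-1}(x,y)=\sum_{\gamma}P(\gamma)\,\frac{\det(I-P_{A\setminus\gamma})}{\det(I-P_A)},$$
where $\gamma$ runs over the paths from $x$ to $y$ in $A$. Substituting it proves (2).

Finally, if in-degrees are finite and $B$ were infinite, König's lemma would give an antiray in $D-c$ ending in $Y$. So $B$ is finite. ∎

## 6. The lower bound is not always attained

**Proposition 11.** *There is a digraph $D$ with a ray and no free antiray on which every chain has an invariant measure. Hence Theorem 2(c) and Corollary 4 do not extend to all digraphs.*

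*Proof.* The vertices are the finite words over ℕ, with $o$ the empty word, together with extra vertices $z_1,z_2,\dots$. For each word $w$, each $i\ge0$ and each $n\ge1$, take the edges
$$wi\to w,\qquad w(i+1)\to wi,\qquad w0\to o,\qquad z_n\to z_{n+1},\qquad z_n\to o.$$
Add an edge from $o$ to every vertex. This digraph is strongly connected and has a ray.

Every antiray has a tail consisting of nonempty words, in which $s_{n+1}$ arises from $s_n$ by appending a letter or by increasing the last letter by one. There are two cases.

- If the lengths tend to infinity, then $o$ dominates the antiray, because each nonempty word reaches $o$ through words of its own length.
- Otherwise the antiray shares a tail with some $S_w=(w0,w1,\dots)$, which is dominated by $w$.

So no antiray is free, and $\lambda(D)=0$. Deleting $\{w,wj\}$ for large $j$ shows that $w$ is the only vertex dominating $S_w$.

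Suppose a chain $P$ on $D$ has no invariant measure. It is then transient. By Lemma 5, any limit point $\mu$ of $(K_{wi})_{i\ge0}$ has $\mu-\mu P$ supported on $\{w\}$. By (M3), $\mu=K_w$. Hence $K_{wi}\to K_w$ for every word $w$.

Let $X$ be the closure in $\mathcal E$ of the kernels $K_w$. It is compact and metrizable. For $u\in V$ and $n\ge1$, put
$$O_{u,n}=\{\mu\in X:\mu(u)-\mu P(u)<1/n\}.$$
This set is open in $X$, since $\mu\mapsto\mu P(u)$ is lower semicontinuous. It contains $K_w$ for every word $w\ne u$. If $u$ is a word, its closure also contains $K_u=\lim_iK_{ui}$. So it is dense.

By Baire's theorem, the sets $O_{u,n}$ have a common point. That point is an invariant measure, a contradiction. ∎
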